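# A case-free proof of the universal volume formula for compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mkrtchyan and Veselov expressed the volume of a compact simple Lie group in terms of Vogel's parameters. Their proof quotes the Kac–Peterson volume formula and a character identity that was established by inspecting the root systems one at a time. We give a short complete proof that treats all types at once. The new step is a trace argument bounding the poles of the rational function $\dim V((k+1)\theta)/\dim V(k\theta)$, where $\theta$ is the highest root.

## 1. Introduction

### The theorem

Let $G$ be a compact, connected, simply connected Lie group with simple Lie algebra $\mathfrak g$, of dimension $d$ and rank $r$. Fix a maximal torus $T$ with Lie algebra $\mathfrak t$, roots $R\supset R_+$, Weyl group $W$, Weyl vector $\rho$ and highest root $\theta$. Normalise the invariant inner product by $(\theta,\theta)=2$, and let $h=(\rho,\theta)+1\ge2$ be the dual Coxeter number.

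The Casimir operator acts on the irreducible module $V(\lambda)$ by $C(\lambda)=(\lambda,\lambda+2\rho)$. In particular $C(\theta)=2h$.

Vogel's parameters $\alpha,\beta,\gamma$ are nonzero numbers, defined up to order and a common factor [V; LM, §1]. Put $t=\alpha+\beta+\gamma$. In the standard normalisation they satisfy:

* **(V1)** $\alpha=-2$ and $t=h$.
* **(V2)** Every Casimir eigenvalue on $S^2\mathfrak g_{\mathbb C}$ is one of $0,\ 4t-2\alpha,\ 4t-2\beta,\ 4t-2\gamma$.
* **(V3)** $d=(\alpha-2t)(\beta-2t)(\gamma-2t)/(\alpha\beta\gamma)$.

The first two are the definition and normalisation of the parameters. The third is Vogel's dimension formula, which is part of the setting in [MV2]. We use nothing else about them. For readers who take Vogel's table as the definition, the facts needed can be read from the table in §5.

**Theorem** (Mkrtchyan–Veselov [MV2, Theorem 1]). *Let*

$$F(x)=\prod_{\kappa=\alpha,\beta,\gamma}\frac{\sinh\frac{x(\kappa-2t)}{4t}}{\sinh\frac{x\kappa}{4t}}\;-\;\frac{(\alpha-2t)(\beta-2t)(\gamma-2t)}{\alpha\beta\gamma}.$$

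*The volume of $G$ in the Cartan–Killing metric is*

$$\operatorname{Vol}(G)=(2\sqrt2\,\pi)^{d}\exp\left(-\int_0^\infty\frac{F(x)\,dx}{x(e^x-1)}\right).$$

### Earlier proofs

The formula arose in Chern–Simons theory [Mk]. Put $a_\mu=(\rho,\mu)/h$, so that $0<a_\mu<1$ for $\mu\in R_+$. The proofs in [MV2] and [KM] combine a classical integral with two identities, which carry all the difficulty:

$$F(x)=\sum_{\mu\in R_+}\left(e^{a_\mu x}+e^{-a_\mu x}-2\right),\tag{A}$$

$$\operatorname{Vol}(G)=(2\sqrt2\,\pi)^d\prod_{\mu\in R_+}\frac{\sin\pi a_\mu}{\pi a_\mu}.\tag{B}$$

Identity (A) is due to Westbury [We] and Mkrtchyan–Veselov [MV1]; see also [MSV]. The proof in [MV1] rests on a result of Landsberg and Manivel [LM, §4]: the numbers $(\rho,\mu)$ with $(\mu,\theta)=1$ can be arranged in three strings. That result is proved by a case-by-case check, with a special convention for strings of negative length. I have not found a uniform proof in the literature.

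Identity (B) is due to Kac and Peterson [KP, Prop. 4.32]. The derivation in [KM] combines Macdonald's volume formula [Ma] with the modular $S$-matrix of the affine Lie algebra at level zero. Hashimoto [Ha] gave a short topological proof of Macdonald's formula.

### What is new

The new contribution is the proof of (A) in §2. It derives (A) from (V1)–(V3) by taking one trace and comparing two quartic polynomials. No roots are listed, and the classical, exceptional and non-simply-laced types are covered by the same argument.

In §3 we prove (B) by computing two $L^2$ norms. These ideas are classical. The Gaussian computation goes back to Harish-Chandra [HC], and the finite Parseval computation appears in work on the Verlinde formula [Be]. They remove the need for exponents, characteristic classes and affine characters.

Neither (A) nor (B) is quoted. The tools are textbook highest weight theory, Weyl's character and integration formulas, and the action of the affine Weyl group on alcoves.

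## 2. Proof of (A)

In this section $\mathfrak g$ is complexified. Let $\mu_i$ be the simple roots and $e_i,f_i$ the Chevalley generators.

Every positive root $\mu\ne\theta$ has $(\mu,\theta)\in\{0,1\}$. Put

$$H=\{\mu\in R:(\mu,\theta)=1\}.$$

The map $\mu\mapsto\theta-\mu=-s_\theta\mu$ permutes $H$. Since $2(\rho,\theta)=2+|H|$, we have $|H|=2h-4$.

For a finite list $S$ of numbers, counted with multiplicity, put

$$B_S(z)=\prod_{\ell\in S}\frac{z+\ell}{z-\ell}.$$

To *reduce* a list is to delete its zeros and then delete pairs $\ell,-\ell$ as long as possible. This changes neither $B_S$ nor the sum of the list. The reduced list is exactly the list of poles of $B_S$.

Let $K$ be the list of the numbers $h-2(\rho,\mu)$ for $\mu\in H$. The entries for $\mu$ and $\theta-\mu$ add up to $2$, so $K$ has sum $2h-4$.

Put $D(k)=\dim V(k\theta)$ and $z=2k+h$. Apply Weyl's dimension formula and replace $\mu$ by $\theta-\mu$ in the numerator:

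$$\frac{D(k+1)}{D(k)}=\frac{2k+h+1}{2k+h-1}\prod_{\mu\in H}\frac{k+1+(\rho,\mu)}{k+(\rho,\mu)}=\frac{z+1}{z-1}\,B_K(z)=:A(z).$$

**Lemma 1.** *The function $Q(z)A(z)$ is a polynomial, where*

$$Q(z)=z\,(z-1)(z-h+2)(z-h+\beta)(z-h+\gamma)(z-h/3).$$

*Proof.* Let $k\ge0$ be an integer and $V=V(k\theta)$. Write the Casimir element as $\sum X_aX^a$ with dual bases, and consider

$$\Omega=\sum\operatorname{ad}X_a\otimes X^a\qquad\text{on }\mathfrak g\otimes V.$$

On an irreducible summand of highest weight $k\theta+\nu$, the operator $2k-\Omega$ acts by

$$c(\nu)=2k-\tfrac12\bigl(C(k\theta+\nu)-C(k\theta)-C(\theta)\bigr)=\bigl(2-(\nu,\theta)\bigr)k+h-\tfrac12C(\nu).$$

*Step 1: the possible $\nu$.* Grade $\mathfrak g=\mathfrak g_{-2}\oplus\dots\oplus\mathfrak g_2$ by the inner product of weights with $\theta$.

A highest weight vector of weight $k\theta+\nu$ in $\mathfrak g\otimes V=\operatorname{Hom}(V^*,\mathfrak g)$ is a nonzero map commuting with all the $e_i$. The lowest vector of $V^*$ generates $V^*$ under the $e_i$, and is killed by $e_i$ whenever $\mu_i\perp\theta$. Its image is therefore a nonzero vector of weight $\nu$ killed by these $e_i$. So $\nu$ is a highest weight of the $\mathfrak g_0$-module $\mathfrak g$. These highest weights are as follows.

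* In $\mathfrak g_{\pm2}$ they are $\pm\theta$.
* In $\mathfrak g_0$ they are $0$ and the highest roots $\sigma$ of the simple ideals of $\mathfrak g_0$.
* In $\mathfrak g_{-1}$ they are $-\mu_j$ for the simple roots $\mu_j\in H$, because the corresponding $f_j$ are highest vectors and generate this module.
* In $\mathfrak g_1=[e_\theta,\mathfrak g_{-1}]$ they are the corresponding $\theta-\mu_j$, because the root vector $e_\theta$ commutes with $[\mathfrak g_0,\mathfrak g_0]$.

*Step 2: the eigenvalues.* We claim that every $\sigma$ above satisfies

$$h-\tfrac12C(\sigma)\in\{\beta,\gamma\}.\tag{1}$$

The reason is that $V(\theta+\sigma)$ occurs in $S^2\mathfrak g$, as observed in [LM, §3]. Here is a direct proof. The formula $[u,v]=\omega(u,v)e_\theta$ defines a symplectic form on $\mathfrak g_1$, invariant under $[\mathfrak g_0,\mathfrak g_0]$. Take bases with $\omega(u_a,u^b)=\delta_a^b$ and put

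$$w=2e_\sigma e_\theta+\sum_a[e_\sigma,u_a]\,u^a\in S^2\mathfrak g.$$

This is a nonzero vector of weight $\theta+\sigma$. By invariance of $\omega$, it is killed by the $e_i$ lying in $\mathfrak g_0$. The other $e_i$ lie in $\mathfrak g_1$, and for $u\in\mathfrak g_1$ we have

$$u\cdot w=e_\theta\Bigl(-2[e_\sigma,u]+\sum_a\omega(u,[e_\sigma,u_a])\,u^a+\sum_a\omega(u,u^a)\,[e_\sigma,u_a]\Bigr)=0,$$

since each sum equals $[e_\sigma,u]$. Thus $C(\theta+\sigma)=2h+C(\sigma)$ is a Casimir eigenvalue on $S^2\mathfrak g$. It lies in $(0,4h]$, so by (V1) and (V2) it equals $4h-2\beta$ or $4h-2\gamma$. This proves (1).

Using (1), $C(-\mu_j)=0$, $C(\theta-\mu_j)=2h-2$ and $C(-\theta)=4-2h$, we obtain

| $\nu$ | $\theta$ | $\theta-\mu_j$ | $\sigma$ | $0$ | $-\mu_j$ | $-\theta$ |
|---|---|---|---|---|---|---|
| $c(\nu)$ | $0$ | $k+1$ | $2k+\beta$ or $2k+\gamma$ | $2k+h$ | $3k+h$ | $4k+2h-2$ |

Call the last six expressions $c_1,\dots,c_6$. Their product is $\frac32Q(z)$.

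*Step 3: the trace.* The operator $\prod_{i=1}^6(c_i-2k+\Omega)$ kills every summand with $\nu\neq\theta$. On the single copy of $V((k+1)\theta)$ it acts by $\frac32Q(z)$. Its trace is therefore $\frac32Q(z)D(k+1)$.

On the other hand, the trace of $\Omega^n$ is the trace on $V$ of

$$\sum\operatorname{tr}(\operatorname{ad}X_{a_1}\cdots\operatorname{ad}X_{a_n})\,X^{a_1}\cdots X^{a_n}.$$

This element of $U(\mathfrak g)$ is central and independent of $k$, so it acts on $V(k\theta)$ by a scalar that is polynomial in $k$. Hence $Q(z)D(k+1)/D(k)$ is a polynomial in $k$. ∎

**Lemma 2.** *The lists $K$ and $(h-2,\ h-\beta,\ h-\gamma)$ have the same reduction.*

*Proof.* By (V1), $\beta+\gamma=h+2$. If $h=2$, both lists reduce to the empty list. Suppose then that $h\ge3$, and put

$$U=(1,\ h-2,\ h-\beta,\ h-\gamma).$$

We must show that $A=B_U$.

Let $S$ be the list of poles of $A$, that is, the reduction of $(1,K)$. Its entries are nonzero and less than $h$, and their sum is $2h-3\ge h$. So $S$ has at least two entries. By Lemma 1, $S$ is a sublist of the five-term list $(U,h/3)$.

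Let $E$ consist of the at most three entries left over, together with $-h/3$, padded with zeros to length four. Then $B_U/A=B_E$. The numerator of $B_E$ minus its denominator is

$$\prod_{\ell\in E}(z+\ell)-\prod_{\ell\in E}(z-\ell)=2s_1z^3+2s_3z,\tag{2}$$

where $s_i$ is the $i$-th elementary symmetric function of $E$.

The lists $U$ and $S$ both have sum $2h-3$, so $s_1=0$. By (V3),

$$B_U(h)=\frac{(h+1)(2h-\beta)(2h-\gamma)}{\beta\gamma}=d=\frac{D(1)}{D(0)}=A(h).$$

So (2) vanishes at $z=h$, which forces $s_3=0$. Hence $B_E=1$. ∎

*Proof of (A).* For $x>0$ write $[a]=\sinh(ax/4h)$. Weyl's character formula for the adjoint representation, evaluated at $x\rho/h$, gives

$$r+\sum_{\mu\in R_+}\left(e^{a_\mu x}+e^{-a_\mu x}\right)=\prod_{\mu\in R_+}\frac{[2(\rho+\theta,\mu)]}{[2(\rho,\mu)]}=\frac{[2h+2]}{[2h-2]}\prod_{\ell\in K}\frac{[h+\ell]}{[h-\ell]}.$$

Here we again replaced $\mu\in H$ by $\theta-\mu$ in the numerator. The last product is unchanged when the list is reduced. By Lemma 2, the right side equals

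$$\frac{[2h+2]\,[2h-\beta]\,[2h-\gamma]}{[2]\,[\beta]\,[\gamma]}=F(x)+d.$$

Subtracting $d=r+2|R_+|$ gives (A). ∎

## 3. Proof of (B)

Now $\mathfrak g$ is again the compact Lie algebra. Regard the roots as vectors in $\mathfrak t$, so that $X\in\mathfrak t$ acts on the root space of $\mu$ by $i(\mu,X)$. Write $\operatorname{vol}$ for volume in the metric with $(\theta,\theta)=2$. Since

$$\sum_{\mu\in R}(\mu,\theta)^2=8+2|H|=2h\,(\theta,\theta),$$

the Cartan–Killing metric is $2h$ times this one. Hence $\operatorname{Vol}(G)=(2h)^{d/2}\operatorname{vol}G$.

Put $N=|R_+|$ and $p(X)=\prod_{\mu\in R_+}(\mu,X)$. Both computations below use Weyl's denominator formula

$$\sum_{w\in W}\det(w)\,e^{(w\rho,X)}=\prod_{\mu\in R_+}2\sinh\frac{(\mu,X)}2.\tag{3}$$

**The ratio $\operatorname{vol}G/\operatorname{vol}T$.** Let $X$ be a standard Gaussian vector in $\mathfrak t$. The polynomial $Y\mapsto\mathbb E\,p(X+Y)$ is $W$-skew, hence divisible by $p(Y)$. Its top-degree part is $p(Y)$, so it equals $p(Y)$. Completing the square gives

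$$\mathbb E\bigl[p(X)e^{(Y,X)}\bigr]=e^{|Y|^2/2}\,p(Y).$$

Put $Y=s\,w\rho$ and sum over $w$ with signs. By (3), comparing the coefficients of $s^N$ gives

$$\mathbb E\bigl[p(X)^2\bigr]=|W|\,p(\rho).$$

Weyl's integration formula says that, for $\operatorname{Ad}$-invariant $f$,

$$\int_{\mathfrak g}f=\frac{\operatorname{vol}G}{|W|\operatorname{vol}T}\int_{\mathfrak t}f\,p^2.$$

Taking $f(X)=e^{-|X|^2/2}$ yields

$$\frac{\operatorname{vol}G}{\operatorname{vol}T}=\frac{(2\pi)^N}{p(\rho)}.\tag{4}$$

**The torus.** Let $L$ be the coroot lattice, $v$ its covolume, and $P\supset L$ its dual, the weight lattice. As $G$ is simply connected, $T=\mathfrak t/2\pi L$, so $\operatorname{vol}T=(2\pi)^rv$.

The group $P/hL$ has order $h^rv^2$ and is self-dual under the pairing $e^{2\pi i(\lambda,\lambda')/h}$. Consider on it the function

$$\Delta(\lambda)=\sum_{w\in W}\det(w)\,e^{2\pi i(w\rho,\lambda)/h}=\prod_{\mu\in R_+}2i\sin\frac{\pi(\mu,\lambda)}h.$$

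It vanishes exactly on the hyperplanes $(\mu,\lambda)\in h\mathbb Z$. The affine Weyl group $W\ltimes hL$ preserves $P$ and acts simply transitively on the alcoves cut out by these hyperplanes [Hu, Ch. 4].

The fundamental alcove, given by $(\lambda,\mu_i)>0$ for all $i$ and $(\lambda,\theta)<h$, contains only the weight $\rho$. Indeed, a weight in it has the form $\rho+\eta$ with $\eta$ dominant and $(\eta,\theta)<1$, and $(\eta,\theta)$ is a positive integer unless $\eta=0$.

Thus the $|W|$ classes $w\rho$ are distinct and form the support of $\Delta$, on which $|\Delta|$ is constant. Their distinctness also shows that $\Delta$ is a signed sum of $|W|$ distinct characters. Parseval's identity gives $|W|\,|\Delta(\rho)|^2=|W|\,h^rv^2$, so

$$\operatorname{vol}T=(2\pi)^r\,h^{-r/2}\prod_{\mu\in R_+}2\sin\pi a_\mu.\tag{5}$$

Multiply (4), (5) and $(2h)^{d/2}$. Since $d=r+2N$ and $p(\rho)=h^N\prod a_\mu$, we get

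$$\operatorname{Vol}(G)=2^{d/2}(2\pi)^{r+N}\prod_{\mu\in R_+}\frac{2\sin\pi a_\mu}{a_\mu},$$

which is (B). ∎

## 4. Proof of the theorem

Let $0<a<1$ and expand $1/(e^x-1)=\sum_{n\ge1}e^{-nx}$. All terms below are nonnegative, so we may integrate term by term. Frullani's integral $\int_0^\infty(e^{-bx}-e^{-cx})\,dx/x=\log(c/b)$ and Euler's product for the sine give

$$\int_0^\infty\frac{e^{ax}+e^{-ax}-2}{x(e^x-1)}\,dx=-\sum_{n\ge1}\log\Bigl(1-\frac{a^2}{n^2}\Bigr)=-\log\frac{\sin\pi a}{\pi a}.$$

Sum this over $a=a_\mu$ for $\mu\in R_+$. By (A), the integral in the theorem converges and equals $-\log\prod_{\mu\in R_+}\frac{\sin\pi a_\mu}{\pi a_\mu}$. The theorem now follows from (B). ∎

## 5. Remarks

**Vogel's table.** Property (V2) was used only to obtain (1). If the parameters are defined by the table below, then (V1) and (V3) are arithmetic and (1) is shown in the last column. The vector $w$ in Lemma 1 is then unnecessary.

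| $G$ | $d$ | $h$ | $\alpha,\ \beta,\ \gamma$ | $h-\frac12C(\sigma)$, when $\sigma$ exists |
|---|---|---|---|---|
| $SU_n$ | $n^2-1$ | $n$ | $-2,\ 2,\ n$ | $2$ |
| $Spin_n$, $n\ge5$ | $n(n-1)/2$ | $n-2$ | $-2,\ 4,\ n-4$ | $4$ or $n-4$ |
| $Sp_{2n}$ | $n(2n+1)$ | $n+1$ | $-2,\ 1,\ n+2$ | $1$ |
| $G_2$ | $14$ | $4$ | $-2,\ 10/3,\ 8/3$ | $10/3$ |
| $F_4$ | $52$ | $9$ | $-2,\ 5,\ 6$ | $5$ |
| $E_6$ | $78$ | $12$ | $-2,\ 6,\ 8$ | $6$ |
| $E_7$ | $133$ | $18$ | $-2,\ 8,\ 12$ | $8$ |
| $E_8$ | $248$ | $30$ | $-2,\ 12,\ 20$ | $12$ |

**Cartan powers.** The identity $A=B_U$ reads

$$\frac{\dim V((k+1)\theta)}{\dim V(k\theta)}=\frac{(2k+h+1)(k+h-1)(2k+2h-\beta)(2k+2h-\gamma)}{(2k+h-1)(k+1)(2k+\beta)(2k+\gamma)}.$$

So §2 also gives a uniform proof of the Landsberg–Manivel formula [LM] for the dimensions of all Cartan powers of the adjoint representation.

**Sources of the method.** The relation between traces of powers of $\Omega$ and ratios of Weyl dimensions is due to Perelomov–Popov and Okubo [Ok]. It is applied to $\mathfrak g\otimes\mathfrak g$ in [MSV], where known dimensions are used to compute Casimir eigenvalues. Lemma 1 runs it in the opposite direction and needs only that those eigenvalues are polynomial in $k$. Isaev [Is] studies $\Omega$ on the tensor product of the defining representation with $V(k\theta)$, for all types except $E_8$.
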